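# Local multiplicity by repeated midpoints: a short proof and a correction of the Blagojević–Karasev criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blagojević and Karasev stated characteristic class criteria for a continuous map of manifolds to have $k$ arbitrarily close points with the same image. We show that their general determinant criteria are false, except for $k=2$. We give a corrected criterion with a one-page proof, using only the Thom isomorphism and the construction of Steenrod squares. It implies the theorem announced in their abstract at full strength, and it detects everything that their mod 2 obstruction class detects. The same argument extends their top Chern class criterion from odd primes to all odd prime powers.

## 1. Introduction

Throughout, $f\colon M\to N$ is a continuous map from a compact smooth $m$-manifold to a smooth $n$-manifold. Put $\nu=f^*TN-TM$ and $w_i=w_i(\nu)$, with $w_i=0$ for $i<0$. The map $f$ has a *local $k$-multiplicity* if, for every $\omega>0$, it is constant on some $k$-point set of diameter less than $\omega$. This does not depend on the Riemannian metric of $M$.

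Blagojević and Karasev [BK] state the following for $k\ge2$ a power of two.

> **(D)** [BK, Theorem 1.1]. If $\det(w_{d-i+j})_{1\le i,j\le k-1}\ne0$ for some $d>n-m$, then $f$ has a local $k$-multiplicity.
>
> **(T)** [BK, Theorem 1.3 and abstract]. Let $N$ be parallelizable, and let $\bar w_d(M)$ be the highest nonzero dual Stiefel–Whitney class of $M$. If $d>n-m$ and $\bar w_d(M)^{k-1}\ne0$, then $f$ has a local $k$-multiplicity.

Their Theorems 1.2 and 1.4, which we call **(D$_{\mathbb C}$)** and **(T$_{\mathbb C}$)**, are the analogues for an odd prime $k$ and (almost) complex manifolds. They use Chern classes mod $k$ and complex dimensions.

**Statements (D) and (D$_{\mathbb C}$) cannot be proved as printed.** Section 4 gives counterexamples to (D) for every power of two $k\ge4$, and to (D$_{\mathbb C}$) for every odd prime. In these examples no point has more than two preimages. I have not found this failure recorded elsewhere. We therefore prove corrected criteria, and deduce from them (D) for $k=2$, all of (T) and (T$_{\mathbb C}$), and Corollaries 1.5–1.8 of [BK].

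### The corrected criterion

For a sequence $I=(i_1,\dots,i_t)$ of nonnegative integers, define $\theta_I\in H^{i_1+\dots+i_t}(M;\mathbb F_2)$ by
$$
\theta_\emptyset=1,\qquad \theta_{(I,i)}=\sum_{a\ge0}w_{i-a}\,Sq^a\theta_I .
$$

**Theorem 1.** *Suppose that $\theta_I\neq0$ and*
$$
i_l>n-m+i_1+\dots+i_{l-1}\qquad(1\le l\le t). \tag{$*$}
$$
*Then $f$ has a local $2^t$-multiplicity.*

**Corollary 2.** *Let $k=2^t\ge2$ and $d>n-m$. If $w_d^{k-1}\ne0$ and $w_i=0$ for $d<i\le kd/2$, then $f$ has a local $k$-multiplicity.*

Corollary 2 contains (T). For $k=2$ its vanishing hypothesis is empty, and it is exactly (D).

Section 3 proves the analogues for odd prime powers. Section 5 shows that Theorem 1 applies whenever the mod 2 Euler class used in [BK] is nonzero.

### Previous work and what is new

The best valid criteria that I know are in Karasev's earlier paper [K]. For $k=2^t$ he defines an obstruction class using a manifold of $k$-point configurations with an action of a Sylow subgroup of the symmetric group. He computes its leading term by a transversality argument with moment curves over a Grassmannian [K, Theorem 1]. This already implies (T). He computes the whole class for $k=2$, and for $k=4$ in codimensions $0$ and $1$. The last two answers agree with our
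$$
\theta_{(1,2)}=w_1^3+w_1w_2,\qquad \theta_{(2,4)}=w_2^3+w_3^2+w_1w_2w_3+w_2w_4 .
$$
He also gives a correct criterion for odd primes [K, Theorem 4]. The argument of [BK] uses the cohomology of configuration spaces and Schur function expansions.

Our proof of Theorem 1 needs none of these tools, and the only group in it has order two. It applies one lemma $t$ times to the graph of a map. That lemma is a form of Guth's vanishing lemma for Steenrod squares [G], which Guth iterated to bound volumes of cycles. We prove it in full. The passage from $f$ to a fibrewise map is taken from [K].

What is new is this proof, the explicit criteria for all prime powers, and the counterexamples.

## 2. Proof of Theorem 1

Cohomology is singular with coefficients in $\mathbb F_2$. Let $G=\mathbb Z/2$, so that $H^*(BG)=\mathbb F_2[u]$. A class on a space $Z$ is *supported on* a closed set $A$ if its restriction to $Z\setminus A$ is zero.

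We recall the construction of Steenrod squares [SE, Ch. VII], [H, §4.L]. A class $\alpha\in H^j(Z)$ has an external square $\Gamma\alpha\in H_G^{2j}(Z\times Z)$, where $G$ swaps the factors. It has two standard properties.

* **(S1)** Its restriction to the diagonal is $\sum_i u^{j-i}Sq^i\alpha$.
* **(S2)** If $\alpha$ is supported on $A$, then $\Gamma\alpha$ is supported on $A\times A$.

Property (S1) is the definition of $Sq^i$. For (S2), represent $\alpha$ by a cocycle $a$ that vanishes on the open set $V=Z\setminus A$. Then $\Gamma\alpha$ is represented by $a\otimes a$. This vanishes on $C_*V\otimes C_*Z+C_*Z\otimes C_*V$, which is the chain model of $(V\times Z)\cup(Z\times V)$.

**Midpoint Lemma.** *Let $Z=Y\times\mathbb R^D$, with $\mathbb R^D$ acting by translation in the second factor. Let $\alpha\in H^j(Z)$ be supported on $A$, and let $\rho>0$. Then for $i>j-D$ the class $Sq^i\alpha$ is supported on*
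$$
A[\rho]=\{z\in Z:\ z+\rho\xi\in A\text{ and }z-\rho\xi\in A\text{ for some }\xi\in S^{D-1}\}.
$$

*Proof.* The set $A[\rho]$ is closed because the sphere is compact. Let $O$ be its complement. The map
$$
S^{D-1}\times O\to Z\times Z,\qquad(\xi,z)\mapsto(z+\rho\xi,\ z-\rho\xi)
$$
is equivariant for the antipodal action, and it misses $A\times A$. By (S2), it pulls $\Gamma\alpha$ back to zero. Shrinking $\rho$ to $0$ deforms it equivariantly to $(\xi,z)\mapsto(z,z)$. So (S1) gives
$$
\sum_i u^{j-i}\,Sq^i\alpha|_O=0\quad\text{in}\quad H^*(\mathbb{RP}^{D-1}\times O)=H^*(O)[u]/(u^D).
$$
Hence $Sq^i\alpha|_O=0$ whenever $j-i<D$. ∎

**Proof of Theorem 1.** We take $M$ and $N$ without boundary. (Otherwise, attach an outer collar to $N$, and take all bundles below over the complement of an open collar in $M$. Nothing else changes.)

*Step 1: a fibrewise map.* Embed $M$ in $\mathbb R^D$, with $D>m$ and normal bundle $\mu$. The bundle $\eta=f^*TN\oplus\mu$ is stably equivalent to $\nu$ and has rank $r=D+n-m$.

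Fix $\omega>0$ and a metric on $N$. For $x\in M$, write $v\in\mathbb R^D$ as $v'+v''\in T_xM\oplus\mu_x$, and define
$$
\Phi_x\colon\mathbb R^D\to\eta_x,\qquad 
\Phi_x(v)=\Big(\exp_{f(x)}^{-1}f\big(\exp_x\tfrac{\delta v'}{1+|v'|}\big),\ v''\Big).
$$
By compactness, for small $\delta>0$ this is well defined and continuous in $(x,v)$. Take $\delta$ also smaller than $\omega/2$ and than the injectivity radius of $M$.

Distinct vectors with the same image under $\Phi_x$ have equal $v''$, hence distinct $v'$. They give distinct points within distance $\delta$ of $x$ with the same image under $f$. So it suffices to find $2^t$ points in one fibre of some $\Phi_x$.

*Step 2: the Thom class is supported on the graph.* Let $Y=\eta\cup\{\infty\}$ be the Thom space, $U\in H^r(Y)$ the Thom class, and $Z=Y\times\mathbb R^D$. For $0\le\tau\le1$ define $g_\tau\colon Z\to Y$ by
$$
g_\tau(y,v)=y-\tau\Phi_x(v)\quad(y\in\eta_x),\qquad g_\tau(\infty,v)=\infty .
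$$
This is a homotopy, since $\Phi_x(v)$ is bounded for bounded $v$. The map $g_0$ is the projection, a homotopy equivalence. The complement of the zero section in $Y$ is contractible, so $U$ is supported on the zero section. Therefore $\alpha=g_0^*U=g_1^*U$ is supported on
$$
A_0=g_1^{-1}(\text{zero section})=\{(\Phi_x(v),v):x\in M,\ v\in\mathbb R^D\}.
$$

*Step 3: take midpoints $t$ times.* Put $A_{l+1}=A_l[2^l]$. The class $Sq^{i_{l-1}}\cdots Sq^{i_1}\alpha$ has degree $D+n-m+i_1+\dots+i_{l-1}$. Thus $(*)$ is exactly the hypothesis of the Midpoint Lemma at step $l$. It follows that $Sq^{i_t}\cdots Sq^{i_1}\alpha$ is supported on $A_t$.

Thom's formula $Sq^iU=w_iU$ and the Cartan formula give
$$
Sq^{i_t}\cdots Sq^{i_1}U=\theta_IU\ne0 .
$$
So $Sq^{i_t}\cdots Sq^{i_1}\alpha\neq0$, and $A_t$ is not empty.

Finally, we claim that if $(y,v)\in A_l$, then $y\in\eta_x$ for some $x$, and $\Phi_x^{-1}(y)$ has at least $2^l$ points in the open ball $B(v,2^l)$. This is clear for $l=0$. It passes from $l$ to $l+1$ because the two balls $B(v\pm2^l\xi,2^l)$ are disjoint and lie in $B(v,2^{l+1})$. The case $l=t$ finishes the proof. ∎

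**Proof of Corollary 2.** The sequence $I=(d,2d,\dots,2^{t-1}d)$ satisfies $(*)$, since $i_l-(i_1+\dots+i_{l-1})=d$. For $h=1,2,4,\dots,k/2$ we have
$$
\sum_a w_{hd-a}\,Sq^a(w_d^{h-1})=w_d\,(w_d^{h-1})^2=w_d^{2h-1}.
$$
Indeed, the terms with $a>(h-1)d$ vanish for degree reasons, and those with $a<(h-1)d$ vanish by hypothesis. By induction, $\theta_I=w_d^{k-1}\ne0$. ∎

**Examples.** For a map from $\mathbb{RP}^{2^\ell-1-d}$ to $\mathbb R^{2^\ell-2}$ or $S^{2^\ell-2}$, we have $w(\nu)=(1+x)^d$ and $n-m=d-1$. Corollary 2 applies when $kd\le2^\ell-1$. This gives [BK, Corollaries 1.5 and 1.6].

Theorem 1 is strictly stronger than (T). For a map $\mathbb{RP}^{26}\to\mathbb R^{26}$ we have $w(\nu)=(1+x)^5$, so (T) gives only $k=4$. But $Sq^i(x^jU)=\binom{5+j}{i}x^{i+j}U$, so
$$
\theta_{(1,2,8)}=\tbinom51\tbinom62\tbinom88\,x^{11}=x^{11}\ne0 .
$$
Every such map therefore has a local $8$-multiplicity.

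## 3. Odd primes

Now $p$ is an odd prime, coefficients are $\mathbb F_p$, and $G=\mathbb Z/p$. We have $H^*(BG)=\Lambda[\epsilon]\otimes\mathbb F_p[u]$ with $|\epsilon|=1$ and $|u|=2$. The numbers $m,n$ are still real dimensions, and $P^i$ denotes the reduced power.

**Theorem 3.** *Let $\eta$ be oriented, with Thom class $U$. Suppose that $P^{i_t}\cdots P^{i_1}U\ne0$ and*
$$
2i_l>n-m+2(p-1)(i_1+\dots+i_{l-1})\qquad(1\le l\le t).
$$
*Then $f$ has a local $p^t$-multiplicity.*

The case $t=1$ is Karasev's criterion, and it is the correct replacement for (D$_{\mathbb C}$).

We need a substitute for the sphere of antipodal pairs. The following fact is due to F. Cohen [C]. The proof given here adapts an argument of Karasev and Volovikov [KV, §5].

**Lemma 4.** *There is a compact set $K$ of $p$-tuples of distinct points of $\mathbb R^D$, invariant under cyclic permutation, such that $u^{(D-1)(p-1)/2}\ne0$ in $H^*(K/G)$.*

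*Proof.* Let $S$ be the unit sphere of $\{(v_1,\dots,v_p)\in(\mathbb R^D)^p:\sum v_i=0\}$. Then $S/G$ is a lens space of dimension $D(p-1)-1$. Its top cohomology is generated by $ab$, where
$$
a=\epsilon u^{(p-3)/2},\qquad b=u^{(D-1)(p-1)/2}.
$$

Let $F\subset S$ be the set of tuples with a repeated entry. Cut $S$ by all the hyperplanes on which some $v_i$ and $v_j$ agree in a given coordinate. This gives an invariant regular cell decomposition in which $F$ is a subcomplex.

The partition of $\{1,\dots,p\}$ by equality of entries is constant on each open cell, and can only get coarser on its faces. So the barycentric subdivision of $F$ maps equivariantly to the order complex of partitions with $2,\dots,p-1$ blocks. That complex has dimension $p-3$. The action on it is free, because an invariant partition would have blocks of equal size and $p$ is prime.

Since $|a|=p-2$, the class $a$ vanishes on $F/G$, and hence on an open regular neighbourhood of it. If $b$ vanished on $(S\setminus F)/G$, we would get $ab=0$. So $b$ is nonzero on some singular cycle in $(S\setminus F)/G$. Take $K$ to be the preimage of the support of that cycle. ∎

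**Proof of Theorem 3.** A class $\alpha\in H^j(Z)$ has an external power $\Gamma\alpha\in H_G^{pj}(Z^p)$. As before, it is supported on $A^p$ if $\alpha$ is supported on $A$. By the definition of the reduced powers [SE, Ch. VII], its restriction to the diagonal is
$$
\sum_{0\le 2i\le j}\lambda_{i,j}\,u^{(j-2i)(p-1)/2}P^i\alpha\ +\ (\text{multiples of }\epsilon),\qquad\lambda_{i,j}\in\mathbb F_p^\times .
$$

Let $A[\rho]$ now denote the closed set of those $z$ for which $z+\rho v_1,\dots,z+\rho v_p\in A$ for some $(v_1,\dots,v_p)\in K$. Let $O$ be its complement. The equivariant map
$$
K\times O\to Z^p,\qquad(v_1,\dots,v_p;z)\mapsto(z+\rho v_1,\dots,z+\rho v_p)
$$
misses $A^p$ and deforms to the diagonal. So the displayed sum vanishes on $K/G\times O$. Its terms have different degrees in the factor $K/G$. By Lemma 4 and the Künneth theorem, $P^i\alpha$ is supported on $A[\rho]$ whenever $2i>j-D$.

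Steps 1 and 2 are unchanged. In Step 3, suppose that for each $(y,v)\in A_l$ the fibre $\Phi_x^{-1}(y)$ has $p^l$ points in $B(v,R_l)$, starting with $R_0=1$. Choose $\rho_l$ so large that the points of every tuple in $\rho_lK$ are at least $2R_l$ apart. Then $A_{l+1}=A_l[\rho_l]$ has the same property, with $p^{l+1}$ points and some radius $R_{l+1}$. The nonzero class $P^{i_t}\cdots P^{i_1}\alpha$ is supported on $A_t$, so $A_t\neq\emptyset$. ∎

**Corollary 5.** *Let $k=p^t$. Suppose that $\nu$ is stably equivalent, as a real bundle, to a complex bundle whose Chern classes mod $p$ satisfy $c_s^{k-1}\neq0$ and $c_i=0$ for $i>s$. If $2s>n-m$, then $f$ has a local $k$-multiplicity.*

*Proof.* By the splitting principle, $P^iU=q_iU$, where $q_i$ is the $i$-th elementary symmetric function of the $(p-1)$-st powers of the Chern roots. Setting $c_i=0$ for $i>s$ amounts to using only $s$ roots. Hence $q_s=c_s^{p-1}$, and $q_i=0$ for $i>s$. The Cartan formula now gives
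$$
P^{hs}(c_s^{h-1}U)=(c_s^{h-1})^p\,q_sU=c_s^{ph-1}U .
$$
Apply Theorem 3 to the sequence $(s,ps,\dots,p^{t-1}s)$. ∎

For $t=1$ this contains (T$_{\mathbb C}$).

As an application, let $k$ be a power of any prime $p$, and let $0\le ks\le p^\ell-1$. Then every continuous map
$$
\mathbb{CP}^{p^\ell-1-s}\to\mathbb R^{2p^\ell-3}
$$
has a local $k$-multiplicity. Indeed, $c(\nu)=(1+x)^s$ and $n-m=2s-1$. So Corollary 5 applies for odd $p$, and Corollary 2 applies with $d=2s$ for $p=2$. This contains [BK, Corollaries 1.7 and 1.8]. It extends the latter to prime powers and to a target of one more real dimension.

## 4. The determinant criteria are false

**Proposition 6.** *For every power of two $k\ge4$ and every $s\ge0$, there is a smooth map $f\colon M\to N$ with $M$ closed such that every fibre has at most two points, and yet*
$$
\det(w_{d-i+j})_{1\le i,j\le k-1}\ne0\qquad\text{for }d=n-m+1+s .
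$$

*Proof.* Put $h=k-1$, $d=h^2-h+2+s$ and $b=hd$. Write points of $S^h$ as $(v,\tau)\in\mathbb R^h\times\mathbb R$, and set
$$
M=(S^b\times S^h)\big/\big((x,v,\tau)\sim(-x,-v,\tau)\big),\qquad N=\mathbb{RP}^b\times\mathbb R^{h^2}\times\mathbb R,
$$
$$
f[x,v,\tau]=([x],\ v\otimes v,\ \tau).
$$
Then $d=n-m+1+s$. Since $v\otimes v$ determines $v$ up to sign, every fibre has at most two points.

Let $L$ be the tautological line bundle on $\mathbb{RP}^b$. The projection $\pi\colon M\to\mathbb{RP}^b$ is the sphere bundle of $L^{\oplus h}\oplus\mathbb R$. It has a section, so $z=\pi^*w_1(L)$ satisfies $z^b\ne0$. Stably, $TM=\pi^*(T\mathbb{RP}^b\oplus L^{\oplus h})$ and $f^*TN=\pi^*T\mathbb{RP}^b$. Hence
$$
w(\nu)=(1+z)^{-h}.
$$
Thus $w_i=H_i(z,\dots,z)$, where $H_i$ is the complete symmetric polynomial in $h$ variables. The Jacobi–Trudi identity for the rectangular partition $(d^h)$ says that
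$$
\det\big(H_{d-i+j}(z_1,\dots,z_h)\big)_{1\le i,j\le h}=(z_1\cdots z_h)^d .
$$
So our determinant equals $z^{hd}=z^b\ne0$. ∎

The case $k=4$, $s=0$ can be checked by hand. Here $d=8$, $b=24$ and $w_i=\binom{i+2}{2}z^i$, so
$$
\begin{vmatrix}w_8&w_9&w_{10}\\w_7&w_8&w_9\\w_6&w_7&w_8\end{vmatrix}
=\begin{vmatrix}z^8&z^9&0\\0&z^8&z^9\\0&0&z^8\end{vmatrix}=z^{24}\ne0 .
$$
The corrected class of the same degree is $\theta_{(8,16)}=w_{16}z^8+w_8z^{16}=0$, as Theorem 1 requires.

**Proposition 7.** *Statement (D$_{\mathbb C}$) is false for every odd prime $k=p$.*

*Proof.* Let $M$ be the quadric $z_0^2+\dots+z_p^2=0$ in $\mathbb{CP}^p$, and let $f\colon M\to\mathbb{CP}^{p-1}$ forget the last coordinate. Both manifolds have complex dimension $p-1$, and every fibre has at most two points.

With $x$ the hyperplane class, $c(TM)=(1+x)^{p+1}/(1+2x)$. Hence $c(\nu)=(1+2x)/(1+x)$. By the determinant formula for the inverse of a power series, $\det(c_{1-i+j})_{1\le i,j\le p-1}$ is $(-1)^{p-1}=1$ times the $x^{p-1}$ term of
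$$
c(\nu)^{-1}=1-\frac{x}{1+2x}.
$$
That term is $2^{p-2}x^{p-1}$. Since $M$ has degree two, its value on $[M]$ is $2^{p-1}\not\equiv0\pmod p$. So the hypothesis of (D$_{\mathbb C}$) holds with $d=1$, and its conclusion fails. ∎

**Where the printed proofs fail.** Both proofs expand an Euler class in Schur functions and single out a determinant term. In the real case, [BLZ, Corollary 2.16] is invoked to exclude cancellation by the other terms. Proposition 6 shows that cancellation does occur. Errors in [BLZ] are documented in [BCCLZ].

In the complex case the other Schur functions are asserted to vanish, but they need not. For $k=3$, the Schur function $s_{(2)}=\sigma_1^2-\sigma_2$ survives when the elementary symmetric function $\sigma_1$ is set to zero.

## 5. The correction loses nothing of the original obstruction

This section is only a comparison, and nothing above depends on it. Coefficients are again $\mathbb F_2$, and $G=\mathbb Z/2$.

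Let $k=2^t$, and let $C$ be the space of $k$-element subsets of $\mathbb R^D$. Let $W$ be the bundle over $C$ whose fibre consists of the real functions on the subset with sum zero. The obstruction used in [BK] is the mod 2 Euler class $e(\eta\otimes W)\in H^*(M\times C)$. There $D=2m$, so $\eta$ has rank $r=m+n$.

**Proposition 8.** *Suppose that $r>m$. If $e(\eta\otimes W)\ne0$, then $\theta_I\ne0$ for some sequence $I$ of length $t$ satisfying $(*)$.*

*Proof.* Let $Q_0$ be a point and $Q_{l+1}=S^{D-1}\times_G(Q_l\times Q_l)$. Placing small copies of two configurations at antipodal points defines, inductively, a map $Q_t\to C$. This map is injective on mod 2 cohomology, by a theorem stated by Hưng and proved in [BCCLZ]. So we may compute on $M\times Q_t$.

The bundle $W$ pulls back to $W_t$, where
$$
W_0=0,\qquad W_{l+1}=L\oplus\big(S^{D-1}\times_G(W_l\times W_l)\big).
$$
Here $L$ is pulled back from the tautological bundle on $\mathbb{RP}^{D-1}$, and $w_1(L)=u$. Put $e_l=e(\eta\otimes W_l)$. The external square of a Thom class is a Thom class, so
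$$
e_{l+1}=e(\eta\otimes L)\,\Gamma e_l,
$$
where $\Gamma e_l$ is restricted along the diagonal of $M$.

We claim that $e_l=\sum_I\theta_I\times b_I$ for some classes $b_I\in H^*(Q_l)$, with $I$ running over sequences of length $l$ that satisfy $(*)$. This holds for $l=0$. Assume it for $l$.

The operation $\Gamma$ is multiplicative, and it is additive modulo transfers from the double cover. The class $e(\eta\otimes L)=\sum_a w_au^{r-a}$ annihilates these transfers, since it lifts to $w_r=0$. Writing $|I|=i_1+\dots+i_l$, we get from (S1)
$$
e_{l+1}=\sum_I\Big(\sum_a w_au^{r-a}\Big)\Big(\sum_j u^{|I|-j}Sq^j\theta_I\Big)\Gamma b_I
=\sum_{I,i}\theta_{(I,i)}\,u^{r+|I|-i}\,\Gamma b_I .
$$
Since $u^D=0$, only the terms with $i>r-D+|I|=n-m+|I|$ survive. This proves the claim, and the case $l=t$ proves the proposition. ∎
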